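\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Essentially point-finite families]
{Essentially point-finite families, essential disjointness and conflict free colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
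\keywords{almost disjoint, essentially disjoint, point-finite, conflict free coloring,
list coloring, revised GCH}

\begin{document}

\begin{abstract}
Suppose that each member $A$ of a family of sets carries an infinite cardinal $m(A)$, and that
$|A\cap B|<\max(m(A),m(B))$ for distinct members $A,B$. We prove in ZFC that the family becomes
point-finite after fewer than $(2^{m(A)})^{+\omega}$ points are deleted from each $A$.
Nothing is assumed about the sizes of the sets, and $m$ may be unbounded.

The theorem holds under a weaker hypothesis, for which there is a converse. For every
uncountable strong limit cardinal $\kappa$ this gives a necessary and sufficient condition for
an arbitrary family to become point-finite after the deletion of sets of size $<\kappa$, and
another one for a family of $\kappa$-element sets to be essentially disjoint.

We also obtain conflict free colorings, including colorings from lists, with a number of colors
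that is best possible at strong limit cardinals. These results strengthen the
$\beth_\omega$-theorems of Soukup and Kojman.
\end{abstract}

\maketitle

\section{Introduction}

Which conditions on its intersections force a family of sets to resemble a disjoint family?
The question goes back to Miller \cite{Mi} and to Erd\H{o}s and Hajnal \cite{EH}. It was taken
further by Komj\'ath \cite{Ko1,Ko2} and by Hajnal, Juh\'asz and Shelah \cite{HJS}.

A family $\mc A$ is \emph{$\mu$-almost disjoint} if any two of its members have fewer than $\mu$
common points. It is \emph{essentially disjoint} if there are sets $F(A)\in[A]^{<|A|}$ such that
the sets $A\setm F(A)$ are pairwise disjoint. It is \emph{point-finite} if no point lies in
infinitely many members. For infinite $\mu$ the following results are known.
\begin{enumerate}[(A)]
\item If $\mu<\beth_\omega$, then every $\mu$-almost disjoint family of sets of size
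$\beth_\omega$ is essentially disjoint (Soukup \cite{So}).
\item The same holds for arbitrary $\mu$ and for sets of any one size
$\kappa\ge\beth_\omega(\mu)$ (Kojman \cite{Kj}).
\item Assume CECA, which is GCH together with a weak form of square. If $\mu$ is regular and every
infinite subfamily of $\mc A$ has a finite subfamily with fewer than $\mu$ common points, then
$\mc A$ becomes point-finite after at most $\mu$ points are deleted from each member
(Balogh, Davis, Just, Shelah and Szeptycki \cite{BDJSS}).
\end{enumerate}

For a coloring $c$, let $U_c(A)$ be the set of colors that occur exactly once on $A$. The
coloring is \emph{conflict free} for $\mc A$ if $U_c(A)\neq\emptyset$ for all $A\in\mc A$. Such
colorings of infinite sets were studied by Hajnal, Juh\'asz, Soukup and Szentmikl\'ossy
\cite{HJSS}. Soukup deduced from (A) that
\begin{enumerate}[(A)]
\addtocounter{enumi}{3}
\item if $\mu<\beth_\omega$, then every $\mu$-almost disjoint family of sets of size at least
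$\beth_\omega$ has a conflict free coloring with $\beth_\omega$ colors.
\end{enumerate}

The ZFC results (A), (B) and (D) rest on Shelah's revised GCH theorem \cite{Sh460}. They require
one bound for all the intersections, and (A) and (B) require one size for all the sets. We remove
both requirements and find the hypothesis that should replace almost disjointness. We also replace
the tower $\beth_\omega(\mu)$ by
\[
\mu^*=(2^\mu)^{+\omega}.
\]
Always $\mu^*\le\beth_\omega(\mu)$, with equality only if $\mu^*$ is a strong limit cardinal. For
instance, CH gives $\omega^*=\aleph_\omega$, however large $2^{\aleph_1}$ is.

\begin{definition}\label{df:gauge}
Let $\mc A=\seq{A_i:i\in I}$ be an indexed family of subsets of $X$. A function $m$ from $I$ to
the infinite cardinals is a \emph{gauge} for $\mc A$ if $X$ has a partition $\seq{X_n:n<\omega}$
such that, for each $n$, every infinite subset of $I$ includes a nonempty finite set $s$ with
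\[
\Bigl|X_n\cap\bigcap_{i\in s}A_i\Bigr|<\max_{i\in s}m(i).
\]
\end{definition}

This is a local form of the hypothesis of (C). The main example is a function $m$ with infinite
cardinal values such that
\begin{equation}\label{eq:pair}
|A\cap B|<\max(m(A),m(B))\quad\text{for all distinct }A,B\in\mc A.
\end{equation}
When $m$ is constant, \eqref{eq:pair} is just almost disjointness. Our main result is the
following.

\begin{theorem}\label{tm:main}
Let $\mc A=\seq{A_i:i\in I}$ be any family of sets, and let $m$ map $I$ to the infinite cardinals.
\begin{enumerate}[\upshape(1)]
\item If $m$ is a gauge for $\mc A$, then there are sets $F_i$ with $|F_i|<m(i)^*$ such that
$\seq{A_i\setm F_i:i\in I}$ is point-finite.
\item If there are sets $F_i$ with $|F_i|<m(i)$ such that $\seq{A_i\setm F_i:i\in I}$ is
point-finite, then $m$ is a gauge for $\mc A$.
\end{enumerate}
\end{theorem}

In Section \ref{sc:ed} we derive two further theorems.

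\begin{theorem}\label{tm:ed}
Suppose that \eqref{eq:pair} holds and that $m(A)^*\le|A|$ for all $A\in\mc A$. Then there are
sets $F(A)\in[A]^{<|A|}$ such that $\seq{A\setm F(A):A\in\mc A}$ is point-finite, and
$A\setm F(A)$ and $B\setm F(B)$ are disjoint whenever $A\ne B$ and $|A|=|B|$.

In particular, for $\kappa\ge(2^\mu)^{+\omega}$ every $\mu$-almost disjoint family of
$\kappa$-element sets is essentially disjoint.
\end{theorem}

\begin{theorem}\label{tm:cf}
Let $m$ be a gauge for a family $\mc A$ of subsets of $X$, and let $\kappa$ be a cardinal with
$m(A)^*\le\kappa\le|A|$ for all $A\in\mc A$.
\begin{enumerate}[\upshape(1)]
\item There is $c:X\to\kappa$ with $|U_c(A)|=\kappa$ for all $A\in\mc A$.
\item If $\nu<\kappa$ and each $x\in X$ has a list $L(x)$ of $\kappa$ colors, then there is
$c\in\prod_{x\in X}L(x)$ with $|U_c(A)|\ge\nu$ for all $A\in\mc A$.
\end{enumerate}
\end{theorem}

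These theorems include (A), (B) and (D). At a strong limit cardinal, such as $\beth_\omega$, they
are exact.

\begin{corollary}\label{cor:exact}
Let $\kappa$ be an uncountable strong limit cardinal.
\begin{enumerate}[\upshape(1)]
\item A family can be made point-finite by deleting fewer than $\kappa$ points from each member if
and only if it has a gauge with values below $\kappa$.
\item A family of $\kappa$-element sets is essentially disjoint if and only if \eqref{eq:pair}
holds for some $m$ with values below $\kappa$.
\item Every family of sets of size at least $\kappa$ that has a gauge with values below $\kappa$
has a conflict free coloring with $\kappa$ colors. Some such family has none with fewer colors.
\end{enumerate}
\end{corollary}

Part (2) is close to the comparison theorems of Komj\'ath \cite{Ko2} and Kojman \cite{Kj}. They
show, under suitable assumptions, that essential disjointness depends only on the sizes of the
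pairwise intersections. Here the dependence is explicit.

The power $2^\mu$ cannot be dropped from the definition of $\mu^*$. By Baumgartner \cite{Ba}, it is
consistent that $\aleph_\omega$ has $\aleph_{\omega+1}$ subsets of size $\aleph_\omega$ with
pairwise finite intersections. We have not been able to decide whether the exponent $+\omega$ can
be replaced by a fixed finite $+n$. A positive answer would bound by $\lambda$ the size of every
$\mu$-almost disjoint subfamily of $[\lambda]^{\beth_{n+1}(\mu)}$. Whether this bound is provable
for some $n$ is an open problem of pcf theory; see \cite{Sh1052} and \cite[Section 3.1]{Kj}.

The cardinal $\mu^*$ need not be a strong limit, so the revised GCH theorem does not apply to it.
In Section \ref{sc:rgch} we prove a substitute, using only two basic theorems of pcf theory.

We work in ZFC. We write $\sigma^{+n}$ for the $n$-th successor of $\sigma$, and
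$\sigma^{+\omega}=\sup_n\sigma^{+n}$. A family without explicit indices is indexed by itself. The
structure $\mf H$ is $(H(\chi),\in,<^*)$, where $\chi$ is a large enough regular cardinal and
$<^*$ is a well-ordering.

\section{A revised GCH theorem for small sets}\label{sc:rgch}

In this section $\mu$ is an infinite cardinal and $\kappa=\mu^*$. By Hausdorff's formula,
$\sigma^\mu=\sigma$ for every cardinal $\sigma$ with $2^\mu\le\sigma<\kappa$. A set $v$ is
\emph{$\mc P$-homogeneous} if $[v]^{\le\mu}\subs\mc P$.

\begin{theorem}\label{tm:rgch}
For every $\lambda\ge\kappa$ there are $\sigma<\kappa$ and $\mc P\subs[\lambda]^{\le\mu}$ with
$|\mc P|\le\lambda$ such that each $u\in[\lambda]^{<\kappa}$ is the union of at most $\sigma$ many
$\mc P$-homogeneous sets.
\end{theorem}

As in Shelah's work \cite{Sh460}, we take a least counterexample $\lambda$, represent ordinals
below $\lambda$ by functions, and apply the induction hypothesis to each coordinate. To avoid a
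strong limit assumption, we make the resulting partitions agree on only $\mu$ coordinates at a
time, and we let the set of coordinates grow.

Let $\mf a$ be a set of regular cardinals above $\kappa$ with $|\mf a|\le\kappa$. Write
$\cof(\mf a)$ for the cofinality of $\prod\mf a$ under pointwise domination. We use the following
theorems of Shelah \cite{ShCA}; see also \cite[Sections 3 and 4]{AM}.
\begin{enumerate}[(P1)]
\item If $\mf a\ne\emptyset$, then $\cof(\mf a)=\max\pcf(\mf a)$. In particular, it is a regular
cardinal above $\kappa$.
\item For an infinite cardinal $\tau$, any fewer than $\tau$ members of $\prod\mf a$ have an upper
bound modulo the ideal $J_{<\tau}[\mf a]=\{\mf b\subs\mf a:\cof(\mf b)<\tau\}$.
\end{enumerate}

Until the proof of Theorem \ref{tm:rgch} is complete, assume that $\lambda$ is the least
counterexample to it. Let $R$ be the set of regular cardinals $a$ with $\kappa<a\le\lambda$. Call
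$\mf b\in[R]^{\le\kappa}$ \emph{small} if $\cof(\mf b)\le\lambda$. For a sequence
$\mf f=\seq{\mf f_\ell:\ell\in L}$ of sets and $C\subs L$, put
$\mf f[C]=\bigcup_{\ell\in C}\mf f_\ell$.

A \emph{$\lambda$-model} is an elementary submodel $M$ of $\mf H$ with $|M|=\lambda$ and
$\lambda+1\subs M$. Every $\lambda$-model $M$ has the following properties. The second holds
because $M\cap[\lambda]^{\le\mu}$ is not a witness for Theorem \ref{tm:rgch}.
\begin{enumerate}[(M1)]
\item Each element of $M$ of size at most $\lambda$ is a subset of $M$. Hence, if $L\in M$,
$|L|<\kappa$ and $\nu<\kappa$, then each $C\in[L]^{\le\mu}$ and each function from $C$ to $\nu$
belongs to $M$.
\item For each $\sigma<\kappa$, some $u\in[\lambda]^{<\kappa}$ is not the union of $\sigma$ many
$M$-homogeneous sets.
\end{enumerate}

The first lemma uses Shelah's method of characteristic functions of models
(cf.\ \cite[Section 5]{AM}).

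\begin{lemma}\label{lm:code}
Let $M$ be a $\lambda$-model, let $L\in M$ with $|L|<\kappa$, and let
$\seq{\rho_\ell:\ell\in L}\in M$ be a sequence of cardinals $\le\lambda$. Let
$x\in\prod_{\ell\in L}\rho_\ell$. Then there are finite sets $\mf f_\ell\subs R\cap(\rho_\ell+1)$
and a partition of $L$ into countably many classes with the following property: if $C$ is included
in one class, $|C|\le\mu$, and $\mf f[C]$ is small, then $x\rest C\in M$.
\end{lemma}

\begin{proof}
Fix a regular $\theta$ with $2^\mu+|L|<\theta<\kappa$. Let $\seq{N_i:i<\theta}$ be a continuous
increasing chain of elementary submodels of $\mf H$ of size $\theta$ such that $N_i\in N_{i+1}$,
$\theta+1\subs N_0$, and $x_\ell,\rho_\ell\in N_0$ for all $\ell\in L$. Put
$N=\bigcup_{i<\theta}N_i$. Since $\theta^\mu=\theta$ and $\theta>\mu$, the model $N$ is closed
under $\mu$-sequences.

For $a\in R\cap N$ let $\delta(a)=\sup(N\cap a)$. Then $\delta(a)<a$ has cofinality $\theta$. The
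ordinals $\sup(N_i\cap a)$, for all large $i$, form a club of $\delta(a)$ of order type $\theta$
that is included in $N$.

\begin{claim}
If $\mf b\in M$ is a small subset of $R\cap N$ and $|\mf b|\le\mu$, then $\delta\rest\mf b\in M$.
\end{claim}

We prove the claim by induction on $\tau=\cof(\mf b)$, and may assume $\mf b\ne\emptyset$. Note
that $\mf b\in N$, so $\tau\in R\cap N$. Put $J=J_{<\tau}[\mf b]$. By (P1) and (P2) there is a
sequence $\seq{f_\gamma:\gamma<\tau}$ in $\prod\mf b$, strictly increasing and cofinal modulo $J$,
such that whenever $\cf(\gamma)=\theta$ we have
\[
f_\gamma(a)=\min\Bigl\{\sup_{\beta\in E}f_\beta(a):
E\text{ is a club of }\gamma\text{ of order type }\theta\Bigr\}\qquad(a\in\mf b).
\]
Indeed, as $|\mf b|<\theta$, one club attains all these minima, so this $f_\gamma$ is above its
predecessors modulo $J$. Take the $<^*$-least such sequence. It belongs to $M\cap N$.

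Let $\gamma=\delta(\tau)$. Since $N$ includes a club of $\gamma$, we have
$f_\gamma\le\delta\rest\mf b$. Put $\mf z=\{a\in\mf b:f_\gamma(a)<\delta(a)\}$. By the closure of
$N$, some $g\in N\cap\prod\mf b$ exceeds $f_\gamma$ everywhere on $\mf z$. By elementarity,
$g<_Jf_\beta$ for some $\beta\in N\cap\tau$, and so $g<_Jf_\gamma$. Hence $\mf z\in J$. Also
$\mf z\in M$ by (M1), so $\delta\rest\mf z\in M$ by induction. Outside $\mf z$ the function
$\delta\rest\mf b$ agrees with $f_\gamma$, which is in $M$. This proves the claim.

\medskip

Choose the following objects to be $<^*$-least: for an infinite cardinal $\rho\le\lambda$, an
increasing cofinal map $s_\rho:\cf(\rho)\to\rho$; for $\beta<\lambda$, a bijection
$\pi_\beta:\beta\to|\beta|$; and for $\gamma<\lambda$ of cofinality $\theta$, an increasing
continuous cofinal map $c_\gamma:\theta\to\gamma$.

Fix $\ell\in L$. We define cardinals $\rho^k\in N$ and ordinals $y^k\in N\cap\rho^k$, starting with
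$\rho^0=\rho_\ell$ and $y^0=x_\ell$. If $\rho^k\le\kappa$, we stop. Otherwise put
$a^k=\cf(\rho^k)$. As $\kappa$ is singular, $a^k\neq\kappa$. We choose $z^k<\kappa$ and
$t^k\in N\cap a^k$ such that $s_{\rho^k}(t^k)>y^k$ and
\[
t^k=\begin{cases}
z^k&\text{if }a^k<\kappa,\\
c_{\delta(a^k)}(z^k)&\text{if }a^k>\kappa.
\end{cases}
\]
This is possible by elementarity and, in the second case, because $N$ includes a club of
$\delta(a^k)$. Put
\[
\beta^k=s_{\rho^k}(t^k),\qquad\rho^{k+1}=|\beta^k|,\qquad y^{k+1}=\pi_{\beta^k}(y^k).
\]
The cardinals $\rho^k$ decrease, so we stop at some $n<\omega$. Let
$\mf f_\ell=\{a^k:k<n,\ a^k>\kappa\}$. Classify $\ell$ according to $n$ and to the least
$p<\omega$ such that $z^0,\dots,z^{n-1},y^n$ are all below $(2^\mu)^{+p}$.

Let $C$ be as in the lemma, and write the dependence on $\ell$ as a subscript. By (M1), the set
$C$ and the sequences $\seq{z^k_\ell:\ell\in C}$ and $\seq{y^n_\ell:\ell\in C}$ are in $M$. So is
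$\seq{\rho^0_\ell:\ell\in C}$.

Suppose that $k<n$ and $\seq{\rho^k_\ell:\ell\in C}\in M$. Then
$\mf b=\{a^k_\ell:\ell\in C\}\cap R$ belongs to $M$. It is small because it is a subset of
$\mf f[C]$. By the claim, $\delta\rest\mf b\in M$. Hence $\seq{\beta^k_\ell:\ell\in C}$ and
$\seq{\rho^{k+1}_\ell:\ell\in C}$ are in $M$.

Finally, $x_\ell$ is obtained from $y^n_\ell$ by applying the inverses of
$\pi_{\beta^{n-1}_\ell},\dots,\pi_{\beta^0_\ell}$. So $x\rest C\in M$.
\end{proof}

\begin{definition}
A \emph{system} is a triple $(L,J,\mf f)$, where $|L|\le\kappa$, $J$ is a proper countably complete
ideal on $L$, and $\mf f=\seq{\mf f_\ell:\ell\in L}$ is a sequence of finite subsets of $R$, such
that every subset of $L$ outside $J$ includes a set $C$ with $|C|\le\mu$ and $\mf f[C]$ not small.
\end{definition}

For a system put $L^\circ=\{\ell\in L:\mf f_\ell\ne\emptyset\}$. Then $L\setm L^\circ\in J$.

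\begin{lemma}\label{lm:start}
There is a system.
\end{lemma}

\begin{proof}
Take a $\lambda$-model $M$ and a set $u$ as in (M2) for $\sigma=\omega$. Let $L=|u|$, and let
$x:L\to u$ be a bijection. Apply Lemma \ref{lm:code} with all $\rho_\ell=\lambda$ to get $\mf f$
and a partition of $L$. Let $J$ consist of the sets $Y\subs L$ such that $x[Y]$ is a countable
union of $M$-homogeneous sets. This is a proper countably complete ideal.

If $Y\notin J$, then $x[Y\cap K]$ is not $M$-homogeneous for some class $K$ of the partition. So
$x\rest C\notin M$ for some $C\in[Y\cap K]^{\le\mu}$, and then $\mf f[C]$ is not small.
\end{proof}

For a set $Y$ of pairs write $Y_\ell=\{d:(\ell,d)\in Y\}$.

\begin{lemma}\label{lm:step}
Let $(L,J,\mf f)$ be a system. Then there are proper countably complete ideals $H_\ell$ on sets
$D_\ell$, for $\ell\in L^\circ$, and a system $(L',J',\mf f')$ such that
\begin{enumerate}[\upshape(i)]
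\item $L'=\{(\ell,d):\ell\in L^\circ,\ d\in D_\ell\}$;
\item $Y\subs L'$ is in $J'$ if and only if $\{\ell\in L^\circ:Y_\ell\notin H_\ell\}\in J$;
\item every element of $\mf f'_{(\ell,d)}$ is smaller than $\max\mf f_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mf a=\mf f[L]$. By (P2) there is a sequence $\seq{g_\xi:\xi\le\lambda}$ in $\prod\mf a$ that
is strictly increasing modulo the ideal of small sets. Put $g=g_\lambda+1$. After changing each
$g_\xi$ on a small set, we may assume that $g_\xi<g$ everywhere. We have:
\begin{equation}\label{eq:inj}
\text{if $\mf b\subs\mf a$ is not small, then the map $\xi\mapsto g_\xi\rest\mf b$ is injective.}
\end{equation}

For $\ell\in L^\circ$ let $T_\ell=\prod_{a\in\mf f_\ell}g(a)$ and
$\rho_\ell=\max(\kappa,|T_\ell|)$. Then
\[
\kappa\le\rho_\ell<\max\mf f_\ell\le\lambda.
\]
By the minimality of $\lambda$, there are $\sigma_\ell<\kappa$ and $\mc P_\ell\subs[T_\ell]^{\le\mu}$
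with $|\mc P_\ell|\le\rho_\ell$ such that every member of $[T_\ell]^{<\kappa}$ is the union of at
most $\sigma_\ell$ many $\mc P_\ell$-homogeneous sets.

Since $|L|\le\kappa$ and $\cf(\kappa)=\omega$, we can split $L^\circ$ into countably many
\emph{parts} such that for each part $K$ there is a cardinal $\sigma<\kappa$ with
$\sigma\ge2^\mu+|K|$ and $\sigma\ge\sigma_\ell$ for all $\ell\in K$. We treat the parts separately.

\medskip\noindent\emph{The construction over a part $K$.}
Take a $\lambda$-model $M$ containing $K$, $\mf f$, $\seq{g_\xi:\xi\le\lambda}$ and
$\seq{\rho_\ell,\mc P_\ell:\ell\in K}$. By (M2) there is a set $u=\{\xi_j:j<\theta\}\subs\lambda$,
with $\theta=|u|<\kappa$, that is not the union of $\sigma$ many $M$-homogeneous sets. For each
$\ell\in K$ choose $h_\ell:\theta\to\sigma$ such that all the sets
\[
\{g_{\xi_j}\rest\mf f_\ell:h_\ell(j)=\alpha\}\qquad(\alpha<\sigma)
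\]
are $\mc P_\ell$-homogeneous.

For a partial function $p$ from $K$ to $\sigma$ with $|p|\le\mu$, let
\[
u_p=\{\xi_j:h_\ell(j)=p(\ell)\text{ for all }\ell\in\dom(p)\}.
\]
There are at most $\sigma^\mu=\sigma$ such functions $p$. So some $\xi_{j^*}$ belongs to no
$M$-homogeneous set of the form $u_p$. Put $S_\ell=\{j<\theta:h_\ell(j)=h_\ell(j^*)\}$. By the
choice of $j^*$, for every $C\in[K]^{\le\mu}$ there is $B_C\in[\theta]^{\le\mu}$ such that
\begin{equation}\label{eq:BC}
B_C\subs S_\ell\text{ for all }\ell\in C,\qquad\text{and}\qquad\{\xi_j:j\in B_C\}\notin M.
\end{equation}

For $\ell\in K$ let $D_\ell=[\theta]^{\le\mu}$. Let $H_\ell$ be the ideal of those subsets of
$D_\ell$ that are not cofinal under inclusion. It is proper and countably complete. For
$d\in D_\ell$ define
\[
w_{\ell,d}=\seq{g_{\xi_j}\rest\mf f_\ell:j\in d\cap S_\ell}.
\]
This function belongs to the set $W_\ell$ of all functions $w$ with $\dom(w)\in[\theta]^{\le\mu}$
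and $\ran(w)\in\mc P_\ell$. We have
$|W_\ell|\le\theta^\mu\cdot\rho_\ell\cdot2^\mu=\rho_\ell$. Choose in $M$ a sequence of surjections
$\varphi_\ell:\rho_\ell\to W_\ell$, for $\ell\in K$, and choose $x_{(\ell,d)}<\rho_\ell$ with
$\varphi_\ell(x_{(\ell,d)})=w_{\ell,d}$.

The set $K\times[\theta]^{\le\mu}$ is in $M$ and has size $<\kappa$. Apply Lemma \ref{lm:code} to
this set, the function $x$ and the bounds $\rho_\ell$. We get finite sets
$\mf f'_{(\ell,d)}\subs R\cap(\rho_\ell+1)$ and a partition of $K\times[\theta]^{\le\mu}$ into
countably many classes.

\medskip\noindent\emph{The verification.}
Define $L'$ and $J'$ by (i) and (ii). Then $|L'|\le\kappa$, the ideal $J'$ is proper and countably
complete, and (iii) holds.

Let $Y\notin J'$. By countable completeness we may assume that $Y$ is included in a single class
over a single part $K$. We use the notation of the construction over $K$. The set
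$\{\ell\in K:Y_\ell\text{ is cofinal}\}$ is not in $J$. So it includes a set $C$ with $|C|\le\mu$
and $\mf f[C]$ not small. For $\ell\in C$ pick $d_\ell\in Y_\ell$ with $B_C\subs d_\ell$, and let
$C'=\{(\ell,d_\ell):\ell\in C\}$. It remains to show that $\mf f'[C']$ is not small.

If it were small, then $x\rest C'\in M$, and so $\seq{w_{\ell,d_\ell}:\ell\in C}\in M$. Also
$B_C\in M$ by (M1). For $j\in B_C$, the first half of \eqref{eq:BC} gives
\[
\bigcup_{\ell\in C}w_{\ell,d_\ell}(j)=g_{\xi_j}\rest\mf f[C].
\]
By \eqref{eq:inj} this function determines $\xi_j$. Thus $\{\xi_j:j\in B_C\}$ is definable from
elements of $M$, contrary to the second half of \eqref{eq:BC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:rgch}]
By Lemmas \ref{lm:start} and \ref{lm:step} there are systems $(L_k,J_k,\mf f^k)$, for $k<\omega$,
each obtained from the preceding one as in Lemma \ref{lm:step}. For $Y\subs L_{k+1}$ let
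\[
\partial Y=\{\ell\in L_k^\circ:D_\ell\setm Y_\ell\in H_\ell\},
\]
where $D_\ell$ and $H_\ell$ come from the $k$-th application of the lemma. The operation
$\partial$ commutes with countable intersections. If $L_{k+1}\setm Y\in J_{k+1}$, then
$L_k\setm\partial Y\in J_k$.

Put $Z_k=\bigcap_{n\ge1}\partial^nL_{k+n}$. It follows that $Z_0\ne\emptyset$, that
$Z_k\subs L_k^\circ$, and that $Z_k\subs\partial Z_{k+1}$. As the ideals $H_\ell$ are proper, we
can choose $\ell_k\in Z_k$ recursively so that $\ell_{k+1}$ has the form $(\ell_k,d)$. By (iii),
the ordinals $\max\mf f^k_{\ell_k}$ form an infinite strictly decreasing sequence. So there is no
counterexample $\lambda$.
\end{proof}

\begin{corollary}\label{cor:dense}
Let $\mu$ be infinite and $\rho\ge\mu^*$. There is an infinite $\sigma<\mu^*$ with the following
property. For every set $S$ with $|S|\le\rho$ there is $\mc P\subs[S]^\mu$ with $|\mc P|\le\rho$
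such that every subset of $S$ of size greater than $\sigma$ includes a member of $\mc P$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{tm:rgch} to $\rho$, increasing $\sigma$ so that $\sigma\ge\mu$. If a set of size
$\sigma^+$ is the union of $\sigma$ homogeneous sets, then one of them has size at least $\mu$.
\end{proof}

\section{Families of sets of arbitrary sizes}\label{sc:pf}

The next lemma is modelled on the elementary chains used in \cite{BDJSS} and \cite{Kj}. To handle
an unbounded gauge, we admit an index $i$ to the filtration only after the models have passed
$m(i)$. We always assume that the index set $I$ is disjoint from the ground set $X$.

\begin{lemma}\label{lm:filt}
Let $m$ be a gauge for a family $\seq{A_i:i\in I}$ of subsets of $X$. Let $\omega\le\kappa<\lambda$
be cardinals such that $|X\cup I|\le\lambda$ and $m(i)<\lambda$ for all $i\in I$. Then there is a
continuous increasing sequence $\seq{V_\zeta:\zeta<\cf(\lambda)}$ of sets of size $<\lambda$, with
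$V_0=\emptyset$ and with union $X\cup I$, such that for every $\zeta$:
\begin{enumerate}[\upshape(V1)]
\item if $i\in I\setm V_\zeta$, then $|A_i\cap V_\zeta|<m(i)^*$;
\item if $x\in X\setm V_\zeta$, then $x\in A_i$ for only finitely many $i\in I\cap V_\zeta$;
\item if $i\in I\cap V_\zeta$ and $|A_i|\ge\kappa$, then $|A_i\cap V_\zeta|\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\seq{X_n:n<\omega}$ witness that $m$ is a gauge. Fix a strictly increasing continuous sequence
$\seq{\lambda_\zeta:1\le\zeta<\cf(\lambda)}$ of ordinals cofinal in $\lambda$, with
$\lambda_1\ge\kappa$.

Choose a continuous increasing chain $\seq{M_\zeta:1\le\zeta<\cf(\lambda)}$ of elementary submodels
of $\mf H$ with $\lambda_\zeta\subs M_\zeta$, $|M_\zeta|=|\lambda_\zeta|$ and
$M_\zeta\in M_{\zeta+1}$. Let $M_1$ contain the family, $m$, $\seq{X_n:n<\omega}$ and an injection
of $X\cup I$ into $\lambda$. At successor stages take $M_\zeta$ to be the union of an increasing
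$\omega$-chain of submodels, each an element of the next. Thus every $M_\zeta$ is the union of an
increasing sequence of its own elements.

Put $V_0=\emptyset$, and for $\zeta\ge1$ put
\[
V_\zeta=(X\cap M_\zeta)\cup\{i\in I\cap M_\zeta:m(i)<\lambda_\zeta\}.
\]
This sequence is increasing and continuous, and its union is $X\cup I$. Fix $\zeta\ge1$, and write
$M=M_\zeta$ and $\rho=|M|$. Since $\rho\subs M$, every element of $M$ of size at most $\rho$ is a
subset of $M$. Property (V3) holds because $\kappa\subs M$.

To check (V2), let $x\in X_n$ lie in $A_i$ for infinitely many $i\in I\cap V_\zeta$. For some
finite set $s$ of these indices, the set $X_n\cap\bigcap_{i\in s}A_i$ has size less than
$\lambda_\zeta$. This set is an element of $M$, hence a subset of $M$. So $x\in V_\zeta$.

To check (V1), let $\mu=m(i)$ and suppose that $|A_i\cap M|\ge\mu^*$. Then
$\mu<\mu^*\le\rho\le\lambda_\zeta$, so it suffices to show that $i\in M$. Write $M$ as the union of
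an increasing sequence $\seq{N_\eta:\eta<\delta}$ of its elements, where $\delta$ is a limit
ordinal. Take $\sigma$ from Corollary \ref{cor:dense} for $\mu$ and $\rho$, and take a regular
$\theta\neq\cf(\delta)$ with $\sigma<\theta<\mu^*$. There are $n<\omega$ and $\eta<\delta$ such that
$|A_i\cap X_n\cap N_\eta|\ge\theta$. So $i$ belongs to the set
\[
E=\{j\in I:m(j)\le\mu\text{ and }|A_j\cap X_n\cap N_\eta|\ge\theta\},
\]
which is an element of $M$.

Let $\mc P$ be given by Corollary \ref{cor:dense} for $S=X_n\cap N_\eta$. For each $j\in E$ the set
$A_j$ includes a member of $\mc P$. Since $m$ is a gauge, a $\mu$-element subset of $X_n$ is
included in $A_j$ for only finitely many $j$ with $m(j)\le\mu$. Therefore $|E|\le\rho$, and so
$i\in E\subs M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
(1) Let $X$ be the ground set. We use induction on $\lambda=|X\cup I|$. Note that $m$ remains a
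gauge when we pass to a subfamily or to traces on a subset of $X$.

\medskip\noindent\textbf{Case 1.} \emph{$\lambda\le\omega$.}

Order $X\cup I$ in type at most $\omega$, and let $F_i$ be the set of points that precede $i$.
Each $F_i$ is finite, and $x\in A_i\setm F_i$ only if $i$ precedes $x$.

\medskip\noindent\textbf{Case 2.} \emph{$\lambda>\omega$.}

If $m(i)\ge\lambda$, put $F_i=A_i$. This is allowed because $|A_i|\le\lambda<m(i)^*$. Discard these
indices, and apply Lemma \ref{lm:filt}, with $\kappa=\omega$, to the remaining ones.

Write $W_\zeta=V_{\zeta+1}\setm V_\zeta$. These sets partition $X\cup I$. By the induction
hypothesis there are sets $F'_i$ with $|F'_i|<m(i)^*$ such that, for each $\zeta$, the family
\[
\seq{(A_i\cap W_\zeta)\setm F'_i:i\in I\cap W_\zeta}
\]
is point-finite. For $i\in I\cap W_\zeta$ let $F_i=F'_i\cup(A_i\cap V_\zeta)$. Then $|F_i|<m(i)^*$
by (V1).

Let $x\in X\cap W_\zeta$, and consider the indices $i$ with $x\in A_i\setm F_i$. None of them lies
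outside $V_{\zeta+1}$, by the definition of $F_i$. Only finitely many lie in $W_\zeta$, by the
choice of the sets $F'_i$. Only finitely many lie in $V_\zeta$, by (V2). This proves (1).

\medskip
(2) Let $X_n$ be the set of points that lie in $A_i\setm F_i$ for exactly $n$ indices $i$. If
$s\subs I$ has $n+1$ elements, then
\[
X_n\cap\bigcap_{i\in s}A_i\subs\bigcup_{i\in s}F_i,
\]
and the right-hand side has size less than $\max_{i\in s}m(i)$.
\end{proof}

\section{Disjoint refinements and colorings}\label{sc:ed}

\begin{proof}[Proof of Theorem \ref{tm:ed}]
By Theorem \ref{tm:main} there are sets $F_0(A)\subs A$ of size less than $m(A)^*\le|A|$ such that
the sets $A'=A\setm F_0(A)$ form a point-finite family.

Fix $\kappa$, and join two $\kappa$-element members $A,B$ of $\mc A$ if
$A'\cap B'\ne\emptyset$. All degrees in this graph are at most $\kappa$, so each component $\mc C$
has size at most $\kappa$. Since $m(A)<\kappa$ on $\mc C$, a recursion of length at most $\kappa$
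gives an injection $r:\mc C\to\kappa$ with $r(A)\ge m(A)$. For $A\in\mc C$ let
\[
F(A)=F_0(A)\cup\bigcup\{A\cap B:B\in\mc C,\ r(B)<r(A)\}.
\]
The last union has at most $|r(A)|$ terms, and by \eqref{eq:pair} each has size at most $|r(A)|$.
So $|F(A)|<\kappa$. The sets $A\setm F(A)$ are disjoint within a component by construction. They
are disjoint across components because the sets $A'$ are.
\end{proof}

The restriction to sets of equal size is necessary. For infinite $\kappa$, consider the rows
$\{\alpha\}\times\kappa^{++}$ and the columns $\kappa\times\{\beta\}$ of $\kappa\times\kappa^{++}$.
Any two of these sets share at most one point. If at most $\kappa^+$ points are deleted from each
row, then some column contains none of the deleted points. Whatever is left of that column still
meets what is left of the rows.

To prove Theorem \ref{tm:cf} we reserve for each set a collection of colors that lies in a fixed
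ideal. This device is taken from \cite{So}.

\begin{lemma}\label{lm:color}
Let $m$ be a gauge for a family $\seq{A_i:i\in I}$ of subsets of $X$, and suppose that
$m(i)^*\le\kappa\le|A_i|$ for all $i\in I$, where $\kappa$ is infinite. Let $\mc I$ be an ideal on
a set $\Gamma$ with $[\Gamma]^{<\kappa}\subs\mc I$. Let $\nu\le\kappa$ be a cardinal such that every
$\kappa$-element subset of $\Gamma$ has a $\nu$-element subset in $\mc I$.

Suppose that sets $L(x)\subs\Gamma$ with $L(x)\notin\mc I$ are given for $x\in X$, and sets
$Q_i\in[\Gamma]^{<\kappa}$ are given for $i\in I$. Then there are $c\in\prod_{x\in X}L(x)$ and sets
$R_i\in\mc I$ of size $\nu$ such that $R_i\subs U_c(A_i)\setm Q_i$ for all $i\in I$.
\end{lemma}

\begin{proof}
We use induction on $\lambda=|X\cup I|$.

\medskip\noindent\textbf{Case 1.} \emph{$|X|\le\kappa$.}

Every list has at least $\kappa$ elements, so we can choose $c$ to be injective. Then
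$U_c(A_i)\setm Q_i$ has size $\kappa$, and we pick $R_i$ inside it.

\medskip\noindent\textbf{Case 2.} \emph{$|X|>\kappa$.}

Apply Lemma \ref{lm:filt}, and write $W_\zeta=V_{\zeta+1}\setm V_\zeta$. We define $c$ on
$X\cap W_\zeta$, and $R_i$ for $i\in I\cap W_\zeta$, by recursion on $\zeta$. At stage $\zeta$, for
$x,i\in W_\zeta$, put
\[
L'(x)=L(x)\setm\bigcup\{R_j:j\in I\cap V_\zeta,\ x\in A_j\},\qquad
Q'_i=Q_i\cup c[A_i\cap V_\zeta].
\]
By (V2), $L'(x)\notin\mc I$. By (V1), $|Q'_i|<\kappa$. By (V1) and (V3),
$|A_i\cap W_\zeta|\ge\kappa$. So the induction hypothesis applies to
$\seq{A_i\cap W_\zeta:i\in I\cap W_\zeta}$ with $L'$ and $Q'$. It provides $c$ on $X\cap W_\zeta$
and the sets $R_i$.

Let $i\in I\cap W_\zeta$. Each color in $R_i$ occurs exactly once on $A_i\cap W_\zeta$. It does not
occur on $A_i\cap V_\zeta$, since it is not in $Q'_i$. It does not occur on
$A_i\setm V_{\zeta+1}$, since it was removed from the lists of those points. Thus
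$R_i\subs U_c(A_i)\setm Q_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:cf}]
We apply Lemma \ref{lm:color} with all $Q_i$ empty. For (1) take $\Gamma=L(x)=\kappa$ and
$\nu=\kappa$, and let $\mc I$ be a maximal proper ideal on $\kappa$ that includes
$[\kappa]^{<\kappa}$. If a set of size $\kappa$ is split into two halves of size $\kappa$, then one
half is in $\mc I$, as required. For (2) take $\Gamma=\bigcup_{x\in X}L(x)$ and
$\mc I=[\Gamma]^{<\kappa}$.
\end{proof}

The next theorem gives the lower bound on the number of colors. For $\kappa=\mu=\omega$ it is
contained in the theorem of Elekes and Hoffmann \cite{ElH}, and for $\kappa=\omega_1$, $\mu=\omega$
it is proved under CH in \cite{HJSS}. The coding of branches is in the style of Shelah's black box.

\begin{theorem}\label{tm:lower}
If $\omega\le\mu\le\kappa$, then some $\mu$-almost disjoint family of $\kappa$-element sets has no
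conflict free coloring with $\mu$ colors.
\end{theorem}

\begin{proof}
Let $\tau=\kappa^\mu$, and let $T$ be the tree of all sequences of length $<\mu^+$ with entries in
$\tau$. Then $|T|=\tau=\tau^\mu$. Fix an injection $e:{}^{\le\mu}T\times\kappa\to\tau$.

Call a strictly increasing sequence $\bar t=\seq{t_\alpha:\alpha<\mu}$ in $T$ \emph{coded} if
$t_{\alpha+1}$ extends $t_\alpha{}^\frown\seq{e(\bar t\rest(\alpha+1),0)}$ for every $\alpha<\mu$.
For such $\bar t$ put $t^*=\bigcup_{\alpha<\mu}t_\alpha$ and
\[
A(\bar t)=\{t_\alpha:\alpha<\mu\}\cup\{t^*{}^\frown\seq{e(\bar t,\beta)}:\beta<\kappa\}.
\]
We call these two parts the chain and the top of $A(\bar t)$.

Let $\bar s\ne\bar t$ be coded, and let $\alpha_0<\mu$ be the first place where they differ. The
two tops are disjoint. A top is an antichain, so it meets a chain in at most one node. Suppose that
$t_\alpha=s_{\alpha'}$ is a common node of the two chains and is not the largest common node. Then
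$t_{\alpha+1}$ and $s_{\alpha'+1}$ are comparable, so the two codes following this node coincide.
Hence $\bar t\rest(\alpha+1)=\bar s\rest(\alpha'+1)$, and so $\alpha<\alpha_0$. Therefore
$|A(\bar s)\cap A(\bar t)|\le|\alpha_0|+3<\mu$.

Now let $c:T\to\mu$, and put $\Gamma(s)=\{c(t):s\subs t\in T\}$. There is a node $s$ such that
$\Gamma(s')=\Gamma(s)$ for all $s'\supseteq s$. Otherwise we could build a strictly decreasing
$\mu^+$-sequence of subsets of $\mu$. List $\Gamma(s)$ as $\seq{\gamma_\alpha:\alpha<\mu}$ so that
every color appears at least twice. By the choice of $s$, we can recursively build a coded sequence
$\bar t$ above $s$ with $c(t_\alpha)=\gamma_\alpha$ for all $\alpha<\mu$. Every color on
$A(\bar t)$ belongs to $\Gamma(s)$, and so it occurs at least twice on the chain. Thus
$U_c(A(\bar t))=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
Since $\kappa$ is a strong limit, $\mu^*\le\kappa$ for every infinite $\mu<\kappa$. So the
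sufficiency in (1) and (2), and the first statement of (3), follow from Theorems \ref{tm:main},
\ref{tm:ed} and \ref{tm:cf}.

For the necessity, suppose that sets $F(A)$ of size less than $\kappa$ have been deleted, and put
$m(A)=\max(\omega,|F(A)|^+)<\kappa$. In (1), $m$ is a gauge by Theorem \ref{tm:main}(2). In (2) we
have $A\cap B\subs F(A)\cup F(B)$ for distinct $A,B$, which gives \eqref{eq:pair}.

Finally, for each infinite $\mu<\kappa$ take the family given by Theorem \ref{tm:lower}, placing
these families on disjoint ground sets. Their union satisfies \eqref{eq:pair}, with $m=\mu$ on the
family belonging to $\mu$. It has no conflict free coloring with fewer than $\kappa$ colors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory,
Springer, 2010, 1149--1227.

\bibitem{BDJSS} Z. T. Balogh, S. W. Davis, W. Just, S. Shelah and P. J. Szeptycki,
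\emph{Strongly almost disjoint sets and weakly uniform bases}, Trans. Amer. Math. Soc. 352 (2000),
4971--4987.

\bibitem{Ba} J. E. Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the partition
calculus}, Ann. Math. Logic 9 (1976), 401--439.

\bibitem{ElH} G. Elekes and G. Hoffmann, \emph{On the chromatic number of almost disjoint families
of countable sets}, in: Infinite and Finite Sets (Keszthely, 1973), Colloq. Math. Soc. J. Bolyai
10, 397--402.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{On a property of families of sets}, Acta Math. Acad.
Sci. Hungar. 12 (1961), 87--123.

\bibitem{HJS} A. Hajnal, I. Juh\'asz and S. Shelah, \emph{Splitting strongly almost disjoint
families}, Trans. Amer. Math. Soc. 295 (1986), 369--387.

\bibitem{HJSS} A. Hajnal, I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{Conflict free
colorings of (strongly) almost disjoint set-systems}, Acta Math. Hungar. 131 (2011), 230--274.

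\bibitem{Kj} M. Kojman, \emph{Splitting families of sets in ZFC}, Adv. Math. 269 (2015), 707--725.
Section numbers refer to arXiv:1209.1307.

\bibitem{Ko1} P. Komj\'ath, \emph{Families close to disjoint ones}, Acta Math. Hungar. 43 (1984),
199--207.

\bibitem{Ko2} P. Komj\'ath, \emph{Comparing almost-disjoint families}, Acta Math. Hungar. 47
(1986), 321--323.

\bibitem{Mi} E. W. Miller, \emph{On a property of families of sets}, C. R. Soc. Sci. Varsovie 30
(1937), 31--38.

\bibitem{ShCA} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University
Press, 1994.

\bibitem{Sh460} S. Shelah, \emph{The generalized continuum hypothesis revisited}, Israel J. Math.
116 (2000), 285--321.

\bibitem{Sh1052} S. Shelah, \emph{Lower bounds on coloring numbers from hardness hypotheses in pcf
theory}, Proc. Amer. Math. Soc. 144 (2016), 5371--5383.

\bibitem{So} L. Soukup, \emph{Essentially disjoint families, conflict free colorings and Shelah's
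Revised GCH}, Acta Math. Hungar. 140 (2013), 293--303.

\end{thebibliography}

\end{document}
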